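\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\items}{\mathcal{I}}
\newcommand{\area}{\mathrm{area}}

\title{A Short Proof of the $(3/2+\eps)$-Approximation\\ for Demand Strip Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Demand Strip Packing (DSP), jobs with given durations and demands must be
run within a common time window so that the peak of the total demand is as low
as possible. Eberle, Hommelsheim, Rau, and Walzer proved that DSP has a
$(\frac32+\eps)$-approximation algorithm for every $\eps>0$. No ratio below
$\frac32$ is possible unless $\mathrm P=\mathrm{NP}$.

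We give a short and self-contained proof of their theorem. We keep their plan
of either sorting the tall jobs or making room for an extra one, but replace
their five cases and the subcases by two repacking lemmas, one for each
outcome. The algorithms group the jobs and then use list scheduling. They need
neither linear programming nor Steinberg's algorithm.
\end{abstract}

\section{Introduction}

An instance of \textsc{Demand Strip Packing} (DSP) consists of a deadline
$D\in\mathbb N$ and a set $\items$ of $n$ items. Item $i$ has an integer
\emph{width} $0<w_i\le D$ and an integer \emph{height} $h_i>0$. A
\emph{packing} gives each item a start $s_i\in[0,D-w_i]$, and the item then runs
until $e_i=s_i+w_i$. The \emph{load} at a point is the total height of the items
running there, and the \emph{height} of the packing is its maximum load. We look
for a packing of minimum height $\opt$. One may think of electric appliances
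that have to run at some time during the day while drawing as little peak power
as possible.

DSP contains \textsc{Partition}, and for this reason it is NP-hard to
approximate within any factor below $\frac32$~\cite{YMML}. Eberle, Hommelsheim,
Rau, and Walzer~\cite{EHRW} matched this bound up to an arbitrarily small
constant. Their proof restructures an optimal packing by a long case analysis.
The purpose of this paper is to show that most of that analysis can be avoided.

\subsection{Main result and technical contribution}

We give a new proof of the main theorem of~\cite{EHRW}.

\begin{theorem}\label{thm:main}
For every $\eps>0$, there is a polynomial-time algorithm that computes, for any
instance of DSP, a packing of height at most $(\frac32+\eps)\opt$.
\end{theorem}

Throughout, we assume without loss of generality that $\eps\le\frac1{1000}$ and
$\frac1\eps\in\mathbb N$. We scale the widths so that $D=1$, and we divide the
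heights by an estimate $H$ of $\opt$. An item is \emph{tall} if its scaled
height exceeds $\frac12$, and $\tau$ denotes the total width of the tall items.
We use the following variants of two notions from~\cite{EHRW}.
\begin{itemize}
\item A \emph{neat} packing has height at most $\frac32$ and contains all items
except the non-tall ones of width at most $\eps$. Its tall items stand side by
side from $0$ on, in order of non-increasing height.
\item A \emph{forgiving} packing, defined when $\tau>0$, has height at most
$\frac32$ and contains all items together with two placeholders: a \emph{slot}
of width $\eps^2\tau$ and height $1$, and a \emph{box} of width $\eps^2$ and
height $\frac12$. No two of its tall items overlap.
\end{itemize}

\begin{theorem}\label{thm:structure}
If $\items$ has a packing of height at most $1$, then it has a neat packing or a
forgiving packing.
\end{theorem}

This takes the place of the structural theorem of~\cite{EHRW}. The two
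statements differ, mainly because our slot shrinks with $\tau$. The proof is
shorter for three reasons.

\paragraph*{Items that overflow fit next to the sorted tall items.}
The stretching procedure of~\cite{EHRW} spreads non-tall items into a layer of
height $\frac12$, but it may push some of them past the deadline. We simply let
those items end at the deadline. The distance by which an item is pushed equals
the gap space to its left, and sorting the tall items gains back this space. As
a result, the overflowing items fit into the same layer of height $1$ as the
sorted tall items. One construction based on this (Lemma~\ref{lem:neat}) replaces
Sections~4 and~7 of~\cite{EHRW}.

\paragraph*{The slot only needs to be proportional to $\tau$.}
We use the slot only for a small fraction of the tall items. With a slot of this
size, one of any two gaps between tall items is short enough to be exploited.
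The case of two wide gaps (Section~8 of~\cite{EHRW}) disappears.

\paragraph*{A cluster of gaps is a gap.}
Removing the tall items from a cluster of short gaps leaves a single gap. We turn
this gap into a slot of the same width and return the removed items to the slot.
Hence one lemma (Lemma~\ref{lem:slot}) replaces Sections~5 and~6
of~\cite{EHRW}.

\medskip
Our proof uses no earlier result as a black box. The running time is
$f(\eps)$ times a polynomial in the input size. We do not optimize $f$ and claim
no improvement in running time.

\subsection{Related work}

Steinberg's algorithm~\cite{Steinberg} gives a $2$-approximation for DSP. The
ratio $\frac53+\eps$ was obtained independently by Deppert et al.~\cite{DJKRT}
and G\'alvez et al.~\cite{GGJK}, and the same ratio is known for geometric strip
packing~\cite{HJPS}. In pseudo-polynomial time, $\frac54+\eps$ is achievable and
essentially optimal~\cite{JRT}. More recent papers treat the online
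problem~\cite{BEMRV} and the bin packing analogue~\cite{KKRSV}. We know of no
proof of Theorem~\ref{thm:main} other than the one in~\cite{EHRW}.

Several of our ingredients are borrowed. From~\cite{EHRW} we take the
alternative between neat and forgiving packings, the idea of running one
algorithm for each, and the Stretching Lemma. The two moves in
Lemma~\ref{lem:slot}, shifting the right part of the packing and relocating a
``mountain'' of items, are adapted from their Section~6. Reserving a thin slot
for leftover items goes back to~\cite{HJPS,DJKRT}. Sorting the tall items and
inserting narrow items by an area argument appears in~\cite{GGJK,EHRW}. The last
step in the proof of Lemma~\ref{lem:neat} is related to the lower bounds
in~\cite{DJKRT} that compare tall and wide items. List scheduling under a
resource constraint is classical~\cite{GG}. Our Bundling Lemma is a form of linear
grouping~\cite{FL,KR}, and setting aside a light class of medium items is
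standard; see, e.g.,~\cite{DJKRT,GGJK}.

\subsection{Preliminaries}

For a set $S$ of items, $h(S)$ is its total height and
$\area(S)=\sum_{i\in S}w_ih_i$. We say that item $i$ \emph{covers} the points of
the open interval $(s_i,e_i)$. Loads are step functions, so we may ignore finitely
many points when bounding them. Mirroring a packing does not change its height.

In a packing of height at most $1$, the tall items are pairwise disjoint. A
\emph{gap} is a maximal open subinterval of $(0,1)$ that meets no tall item. The
gaps have total width $1-\tau$, and $d(t)$ denotes the total length of their parts
inside $(0,t)$. A gap is \emph{wide} if its width exceeds
$\frac12-\frac\tau8$. Two wide gaps would have total width greater than
$1-\tau$, so \emph{there is at most one wide gap}.

\begin{observation}\label{obs:end}
In a packing of height at most $1$, the items covering an endpoint of a gap have
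total height at most $\frac12$.
\end{observation}

Indeed, no item covers $0$ or $1$. Any other endpoint of a gap is an endpoint of a
tall item, and all items covering it overlap that tall item at a common point.

\section{Key repacking procedures}

\subsection{Stretching Lemma}

Consider a packing of height at most $1$ and a non-tall item $i$ that overlaps
some tall item. Its \emph{anchor} $p_i$ is the infimum of the points covered by
both $i$ and a tall item. Thus $s_i\le p_i<e_i$, no tall item meets
$(s_i,p_i)$, and a tall item covers the points just to the right of $p_i$.

\begin{lemma}[Stretching Lemma, after~\cite{EHRW}]\label{lem:stretch}
Shift every non-tall item $i$ that overlaps a tall item to the right by $d(p_i)$,
ignoring the deadline. Then these items have load at most $\frac12$ everywhere.
\end{lemma}

\begin{proof}
Let $S$ be the set of shifted items covering a point $x$, and let $i\in S$ have
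the largest anchor. We claim that $s_j\le p_i<e_j$ for all $j\in S$. This is clear
if $p_j=p_i$. If $p_j<p_i$, then $p_j<s_i$, because no tall item meets
$(s_i,p_i)$. For the same reason, $d(p_i)-d(p_j)\ge p_i-s_i$. Now
$e_j+d(p_j)>x>s_i+d(p_i)$ gives $e_j>p_i$. So, before the shift, all of $S$ and a
tall item covered the points just to the right of $p_i$. Hence $h(S)\le\frac12$.
\end{proof}

\subsection{List Scheduling Lemma}

\emph{List scheduling} takes a capacity $C$, a non-increasing background load that
is at most $C$ and eventually zero, and a list of items of height at most $C$. It
starts each item at the earliest time, not before the start of its predecessor,
just after which the current load leaves room for it. The load is always
non-increasing from the most recent start on, so it never exceeds $C$.

\begin{lemma}[List Scheduling Lemma]\label{lem:list}\leavevmode
\begin{enumerate}
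\item[(a)] Suppose that some placement of the items on top of the background has
height at most $C$. If the items are listed in the order of their starts in that
placement, then list scheduling starts no item later than that placement does.
\item[(b)] If all listed items are non-tall and one of them starts at $x$, then
the background and the earlier items have load greater than $C-\frac12$ on
$(0,x)$.
\item[(c)] Non-tall items with widths at most $\alpha$ and total area at most
$\alpha$ can be packed efficiently within width $5\alpha$ and height $\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use induction along the list, and let $s$ be the start of the next item in the
given placement. Every earlier item that runs just after $s$ in the list schedule
also does so in the given placement. So the next item fits at $s$.

(b) At each point of $(0,x)$, the item then next in the list did not fit.

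(c) Use no background, $C=\frac12$, and the order of non-increasing height. While
item $i$ is waiting, the load exceeds $\frac12-h_i\ge0$. So an earlier item is
running, and the load is also at least $h_i$. It therefore exceeds $\frac14$, and
every item starts by time $4\alpha$.
\end{proof}

\subsection{Bundling Lemma}

A \emph{bundle} is a set of items that are started together. We treat it as a
single item whose width is their maximum width and whose height is their total
height.

\begin{lemma}[Bundling Lemma]\label{lem:bundle}
Let $0<\delta\le\eps$, and let $W$ be a set of non-tall items, each wider than
$\delta$, with $\area(W)\le1$. In polynomial time, one can partition $W$ into at
most $4/(\eps\delta)^2+1$ non-tall bundles of total area at most
$\area(W)+\frac\eps2$ with the following property. For every packing of $W$, there
is a packing of the bundles whose load is nowhere more than $2\eps$ higher.
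\end{lemma}

\begin{proof}
Let $\mu=\eps^2\delta/4$. Each item of height greater than $\mu$ forms its own
bundle and keeps its position. Stack the other items by non-increasing width,
widest at the bottom. Cut the stack into bundles from the bottom up, closing a
bundle as soon as its height exceeds $\mu$. Since $h(W)\le1/\delta$, there are at
most $1/(\delta\mu)+1$ bundles overall. A bundle from the stack has height at most
$2\mu$, so its area exceeds that of its items by at most $2\mu$ times the
difference of their largest and smallest width. These differences sum to at most
$1$, and $2\mu\le\frac\eps2$.

Now fix a packing of $W$. Cut the stack into layers $L_1,L_2,\dots$ of height
$\eps$ (the last may be lower), slicing items horizontally where necessary. There
are at most $1/(\eps\delta)$ cuts. Start at $0$ the bundles that lie inside $L_1$
or are crossed by a cut. Their total height is at most $\eps+2\mu/(\eps\delta)$.

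The bundles inside $L_{c+1}$ take over the positions of $L_c$, as follows. Let
$w$ be the smallest width in $L_c$; these bundles have width at most $w$. Reorder
the slices of $L_c$ by their starts. A bundle whose bottom lies at height $y$ within
$L_{c+1}$ receives the start of the slice at height $y$ within the reordered
$L_c$. It then ends by time $1$. If it covers a point $x$, its start lies in
$(x-w,x)$. The slices of $L_c$ with a start in this range all cover $x$, and they
are consecutive in the reordered layer. If their total height is $z$, then the
bundles that receive their starts have total height at most $z+2\mu$.

Summing over the layers, the load at $x$ grows by at most
$\eps+4\mu/(\eps\delta)=2\eps$.
\end{proof}

\section{Paper overview}

The proof of Theorem~\ref{thm:structure} asks one question about a packing of
height at most $1$: do its non-wide gaps have total width at most $\eps$? If so,
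Section~\ref{sec:neat} constructs a neat packing. If not, there is a non-wide gap
of width at least $\eps$ or a dense cluster of shorter gaps.
Section~\ref{sec:slot} shows how to open a slot from a gap, and
Section~\ref{sec:structure} applies this in both situations.

Section~\ref{sec:algorithm} gives one algorithm for each kind of packing. Both
reduce most of the instance to constantly many items, run list scheduling on
every ordering of them, and add the narrow non-tall items greedily.

\section{The non-wide gaps have total width at most $\eps$}\label{sec:neat}

\begin{lemma}\label{lem:neat}
Let $\sigma$ be a packing of height at most $1$ whose non-wide gaps have total
width at most $\eps$. Then there is a neat packing.
\end{lemma}

\begin{proof}
Delete the non-tall items of width at most $\eps$. Every remaining non-tall item
lies inside the wide gap or overlaps a tall item. The symbols $s_i$, $e_i$, $p_i$,
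and $d$ always refer to $\sigma$.

If there is no wide gap, let $\ell=r=1$. Otherwise, let $(\ell,r)$ be the wide
gap, and mirror $\sigma$ if necessary so that $1-r\le\ell$. Its width $\gamma$
satisfies $\gamma>\frac12-\frac\tau8\ge\frac12-\frac{1-\gamma}8$, so
$\gamma>\frac37$ and $1-r<\frac27$. In particular, if there is a wide gap, then
\begin{equation}\label{eq:wide}
\ell+(1-r)\le r-3\eps .
\end{equation}

\paragraph*{The new packing.}
Place the tall items side by side from $0$ on, in order of non-increasing height.
Place each non-tall item $i$ according to its start in $\sigma$.
\begin{itemize}
\item \emph{Early} items, with $s_i<\ell$. Here $d(p_i)\le d(\ell)\le\eps$. If
$e_i+d(p_i)\le1$, shift $i$ to the right by $d(p_i)$. Otherwise, call $i$
\emph{overflowing} and let it end at $1$. Either way, $i$ moves to the right by at
most $\eps$.
\item \emph{Middle} items, with $\ell\le s_i<r$. Reflect them by the map
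$t\mapsto1+\ell-t$. They stay inside $(\ell,1)$.
\item \emph{Late} items, with $s_i\ge r$. Start $i$ at $s_i+d(p_i)-d(r)-\eps$.
Since $0\le d(p_i)-d(r)\le\eps$, these items lie inside $(r-\eps,1)$.
\end{itemize}
All items are inside $(0,1)$. By Lemma~\ref{lem:stretch}, the non-overflowing
early items have load at most $\frac12$, and so do the late items.

Fix $x\in(0,1)$ and let $t=1+\ell-x$. If a middle item now covers $x$, then
$x>\ell$ and the item covers $t$ in $\sigma$. We bound the new load at $x$.

\paragraph*{There is a wide gap and $x>r-\eps$.}
By~\eqref{eq:wide}, we have $\tau\le\ell+(1-r)<x$, so no tall item covers $x$.
Also by~\eqref{eq:wide}, $\ell<t<r-2\eps$. An early item $i$ that now covers $x$
has $s_i<\ell$ and $e_i>x-\eps>r-2\eps$, so it covers $t$ in $\sigma$. The early
and middle items at $x$ thus have total height at most $1$, and the late items add
at most $\frac12$.

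\paragraph*{All other points $x$.}
No late item covers $x$, and the non-overflowing early items contribute at most
$\frac12$. Let $S$ be the set of overflowing and middle items that now cover $x$.
It remains to show that $S$ and the tall item at $x$, if there is one, have total
height at most $1$. We may assume $S\ne\emptyset$.

Let $a=\max_{j\in S}s_j$ and $b=\min_{j\in S}e_j$, and pick $i\in S$ with $e_i=b$.
If $i$ is overflowing, then $b>1-\eps>a$, because all items of $S$ are wider than
$\eps$. If $i$ is a middle item, then $b>t>a$. So all of $S$ covers the non-empty
interval $(a,b)$ in $\sigma$, and $h(S)\le1$. We claim:
\begin{equation}\label{eq:outside}
\text{in $\sigma$, the tall items cover a length of at most $x$ outside $(a,b)$.}
\end{equation}
Let $a'=\min\{a,\ell\}$. Then $a'\le x$, since the item of $S$ that starts at $a$
is either early, and has moved to the right, or is a middle item, and then
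$x>\ell$. As $a<r$, the tall items cover a length of exactly $a'-d(a')$ in
$(0,a)$. It therefore suffices to show $(a'-d(a'))+(1-b)\le x$.
\begin{itemize}
\item If $i$ is a middle item, then $a'\le\ell$ and $1-b<1-t=x-\ell$.
\item If $i$ is overflowing and $p_i<a'$, then $1-b<d(p_i)\le d(a')$. So the sum
is less than $a'\le x$.
\item If $i$ is overflowing and $p_i\ge a'$, then no tall item meets $(s_i,a')$,
so $a'-d(a')\le s_i$. The sum is at most $s_i+1-e_i=1-w_i$. This is the new start
of $i$, which is less than $x$.
\end{itemize}
This proves~\eqref{eq:outside}. Finally, suppose that a tall item $T$ now covers
$x$. Since the tall items are sorted, those of height at least $h_T$ have total
width greater than $x$. They are disjoint in $\sigma$, so
by~\eqref{eq:outside} one of them meets $(a,b)$. Hence $h_T+h(S)\le1$.
\end{proof}

\section{A gap with width in $[\omega,\frac12-3\omega]$}\label{sec:slot}

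\begin{lemma}\label{lem:slot}
Let $0<\omega\le\frac1{500}$, let $\sigma$ be a packing of height at most $1$, and
let $(\ell,r)\subseteq(0,1)$ be an interval that meets no tall item and satisfies
$\omega\le r-\ell\le\frac12-3\omega$. Suppose that the items covering $\ell$ have
total height at most $\frac12$, and likewise for $r$. Then the items, a slot of
width $\omega$ and height $1$, and a box of width $\frac1{20}$ and height
$\frac12$ have a packing of height at most $\frac32$ in which no two tall items
overlap.
\end{lemma}

\begin{proof}
By mirroring, assume $\ell\ge1-r$, so that $\ell\ge\frac14$. Let
\[
E=\{i : \ell\le s_i<r \text{ and } r-\omega<e_i\le r+\omega\}
\qquad\text{and}\qquad m=r-\ell+\omega .
\]
The items of $E$ are non-tall and have width at most $m$. Call $i\in E$
\emph{long} if $s_i\le r-2\omega$, and \emph{short} otherwise. The interval
$F=(m,r-\omega)$ has length $\ell-2\omega\ge\frac14-2\omega$.

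\paragraph*{Case 1: the long items have total height at most $\frac12$.}
Start the long items at $0$, take out the short items, and shift all items with
$s_i\ge r$ to the left by $\omega$. The tall items remain disjoint because
$\omega\le r-\ell$. The load is at most $\frac32$ on $(0,m)$ and at most $1$ on
$F$.

Consider a point $x>r-\omega$. Among the items now covering $x$, those that cover
$x+\omega$ in $\sigma$ have total height at most $1$, and there are none if
$x>1-\omega$. Any other item $i$ now covering $x$ has not moved and satisfies
$s_i<r$ and $x<e_i\le x+\omega$. If $x>r$, all such items cover $r$. If $x<r$,
they all start before $\ell$, since they are not in $E$, and so they cover $\ell$.
In both cases their total height is at most $\frac12$. The load at $x$ is
therefore at most $\frac32$, and it is at most $\frac12$ if $x>1-\omega$.

Put the slot at $(1-\omega,1)$. The short items come from
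$(r-2\omega,r+\omega)$, so by Lemma~\ref{lem:list}(c) they fit within width
$15\omega$ and height $\frac12$. As $15\omega+\frac1{20}\le\frac14-2\omega$, they
fit into $F$ side by side with the box.

\paragraph*{Case 2: the long items have total height greater than $\frac12$.}
Go through the long items by non-decreasing start. Let $j$ be the item at which
the running total of the heights first exceeds $\frac12$, and let $G$ be the set
of items before it. All items of $G\cup\{j\}$ cover $Z=(s_j,r-\omega)$. After
removing them, the load is less than $\frac12$ on $Z$. Start the items of $G$ at
$0$; they lie inside $(0,m)$, and $h(G)\le\frac12$. Place $j$ and the slot as
follows.
\begin{itemize}
\item If $s_j\ge m+3\omega$, shift $j$ to the left by $3\omega$, so that it lies
inside $(m,r-2\omega)$. Put the slot at $(r-2\omega,r-\omega)$.
\item If $s_j<m+3\omega$, put the slot at $(m+3\omega,m+4\omega)$ and let $j$ end
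at $1$. Then $j$ starts no earlier than $1-m$, and $1-m\ge m+4\omega$ because
$r-\ell\le\frac12-3\omega$.
\end{itemize}
In both cases, the slot lies inside $Z\cap F$, and $G$, $j$, and the slot occupy
disjoint intervals. So the height is at most $\frac32$.

Within $F$, the load can exceed $1$ only at the slot and in $(s_j-3\omega,s_j)$.
Removing these two intervals from $F$ leaves at most three pieces of total length
at least $\frac14-6\omega>\frac3{20}$. One of them has room for the box.
\end{proof}

\section{Proof of the structural theorem}\label{sec:structure}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take a packing of height at most $1$. By Lemma~\ref{lem:neat}, we may assume that
its non-wide gaps have total width greater than $\eps$. In particular, $\tau>0$.
By Observation~\ref{obs:end}, every endpoint of a gap satisfies the condition that
Lemma~\ref{lem:slot} imposes on $\ell$ and $r$.

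Suppose first that some non-wide gap $(\ell,r)$ has width at least $\eps$. For
$\omega=\eps\tau$, we have
$\omega\le r-\ell\le\frac12-\frac\tau8\le\frac12-3\omega$. So
Lemma~\ref{lem:slot} gives a forgiving packing.

Otherwise, all non-wide gaps have width less than $\eps$. Divide $[0,1)$ into
$\frac1\eps$ cells of length $\eps$. For some cell, the non-wide gaps that begin
in it have total width greater than $\eps^2$. Let $(\ell,r)$ be the smallest
interval containing these gaps, and let $\omega=r-\ell<2\eps$. Remove the tall
items inside $(\ell,r)$; their total width is less than $\omega-\eps^2$. Now apply
Lemma~\ref{lem:slot}, and put the removed items side by side into the resulting
slot. They meet no other tall item, since no tall item fits on top of the slot.
A slot of width at least $\eps^2\ge\eps^2\tau$ remains.
\end{proof}

\section{$(3/2+\eps)$-approximation algorithm}\label{sec:algorithm}

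Let $C=\frac32+2\eps$. The next two lemmas concern scaled instances in which all
heights and the total area are at most $1$. Under this assumption, both algorithms
run in polynomial time for fixed $\eps$, whether or not the desired packing exists.

\begin{lemma}\label{lem:algneat}
If there is a neat packing, then a packing of all items with height at most $C$
can be computed in polynomial time.
\end{lemma}

\begin{proof}
Use the sorted tall items as background. Bundle the non-tall items wider than
$\eps$ by Lemma~\ref{lem:bundle} with $\delta=\eps$. For each of the constantly
many orderings of the bundles, run list scheduling with capacity $C$ on the bundles
followed by the remaining items.

By Lemma~\ref{lem:bundle} and Lemma~\ref{lem:list}(a), some ordering finishes all
bundles by time $1$. If one of the remaining items starts at $x$, then
Lemma~\ref{lem:list}(b) and the bound on the area give
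$(1+2\eps)x\le1+\frac\eps2$. Hence $x\le1-\eps$, and this item also ends by time
$1$.
\end{proof}

\begin{lemma}\label{lem:algforgiving}
If there is a forgiving packing, then a packing of all items with height at most
$C$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Give a tall item the \emph{size} and the \emph{weight} $w_i/\tau$. Give a non-tall
item the size $w_i$ and the weight $w_ih_i$. The total weight is at most $2$. Let
$\delta_0=\eps^2/5$ and $\delta_{k+1}=\delta_k^7$. For some $\delta=\delta_k$ with
$k<10/\eps^2$, the items with size in $(\delta^7,\delta]$ have total weight at
most $\eps^2/5$. Call these items \emph{medium}, those of larger size \emph{big},
and the others \emph{small}. Let $K=5\delta^{-3}$.

\paragraph*{Reducing to constantly many items.}
Bundle the big non-tall items by Lemma~\ref{lem:bundle}, which gives at most
$\delta^{-3}$ bundles. Let $\mathcal B$ consist of these bundles, the at most
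$\delta^{-1}$ big tall items, the slot, and the box. Then
$|\mathcal B|\le2\delta^{-3}$.

Sort the small tall items by non-increasing height and cut this sequence into
\emph{rows}, closing a row as soon as its total width exceeds $\delta^5\tau$. Treat
a row as one item with the total width and the maximum height of its members.
There are at most $\delta^{-5}+1$ rows, each of width at most $2\delta^5\tau$.

Put the medium tall items and the first $2K$ rows (all rows, if there are fewer)
side by side into the slot. They fit because
$\eps^2\tau/5+20\delta^2\tau\le\eps^2\tau$. Put the medium non-tall items into the
box using Lemma~\ref{lem:list}(c). Let $\mathcal R$ consist of $\mathcal B$ and the
remaining rows, so $|\mathcal R|\le2\delta^{-5}$. Every item is now accounted for
in $\mathcal R$, except for the small non-tall items.

\paragraph*{Packing $\mathcal R$.}
We claim that $\mathcal R$ has a packing of height at most $C$. The forgiving
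packing and Lemma~\ref{lem:bundle} give a packing of $\mathcal B$ and the small
tall items of height at most $C$ in which the small tall items are pairwise
disjoint. The endpoints of the items of $\mathcal B$ divide $(0,1)$ into at most
$2|\mathcal B|+1\le K$ \emph{steps}, on each of which the load of $\mathcal B$ is
constant. Call a step \emph{$\theta$-usable} if this load is at most $C-\theta$.

Take out the small tall items and insert the remaining rows in order. A row of
height $\theta$ goes into any $\theta$-usable step with enough unused length, next
to the rows already there. Suppose this fails for a row of height $\theta$. Let
$L$ be the total length of the $\theta$-usable steps, and let $P$ be the total
width of the rows inserted so far. Each $\theta$-usable step has unused length less
than $2\delta^5\tau$, so $L<P+2K\delta^5\tau$. On the other hand, all items in
earlier rows, including the first $2K$ rows, have height at least $\theta$. They
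were packed disjointly within $\theta$-usable steps, so $L>P+2K\delta^5\tau$. This
contradiction proves the claim.

By Lemma~\ref{lem:list}(a), we can therefore find a packing of $\mathcal R$ of
height at most $C$ by trying all orderings of $\mathcal R$.

\paragraph*{Adding the small non-tall items.}
Bundling increased the area by at most $\frac\eps2$. Forming rows increased it by
at most $2\delta^5$, by the same telescoping sum over the heights. The slot and
the box have total area at most $\frac32\eps^2$. So $\mathcal R$ and the small
non-tall items have total area at most $1+\eps$.

The packing of $\mathcal R$ has at most $5\delta^{-5}$ steps of constant load.
Visit them one at a time. In each step, run list scheduling with capacity $C$ on
the items not yet packed, using the load on that step as background. Move on as
soon as the next item would end beyond the step. By Lemma~\ref{lem:list}(b), the
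load then exceeds $1+2\eps$ on the whole step, except possibly for its last
$\delta^7$ units of length. If an item were left at the end, the packed area would
exceed
\[
(1-5\delta^2)(1+2\eps)\ge\Big(1-\frac\eps2\Big)(1+2\eps)\ge1+\eps,
\]
which is impossible. Hence all items are packed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the unscaled instance, let $H_0=\max\{\max_ih_i,\ \area(\items)/D\}$. Then
$H_0\le\opt\le nH_0$. For each $H=(1+\eps)^kH_0$ with
$0\le k\le\lceil\log_{1+\eps}n\rceil$, scale the instance so that $D=H=1$, and run
the algorithms of Lemmas~\ref{lem:algneat} and~\ref{lem:algforgiving} (the latter
only if $\tau>0$). Discard the runs that fail, and return the lowest packing
found.

One of these values satisfies $\opt\le H\le(1+\eps)\opt$. For this value,
Theorem~\ref{thm:structure} shows that one of the two algorithms succeeds. The
returned packing thus has height at most
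\[
\Big(\frac32+2\eps\Big)(1+\eps)\,\opt\le\Big(\frac32+4\eps\Big)\opt .
\]
Replacing $\eps$ by $\eps/4$ proves the theorem.
\end{proof}

\end{document}
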